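# Persistently Periodic No-slip Billiards in Triangles and Regular Polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** A no-slip billiard is persistently periodic if almost all of its orbits are periodic. We determine all persistently periodic triangles and regular polygons, for every mass distribution of the particle. The triangles form one infinite family and 26 sporadic cases, all arising from Schwarz's list of spherical triangles. There are seven cases among regular polygons, none with more than five sides. In particular, the mass distributions admitting a *bounded* persistently periodic table are dense in the whole range from the point mass to the ring.

A spinning disk that bounces without slipping trades spin for tangential velocity at each collision. The exchange is governed by a mass distribution constant $\eta$, equal to $0$ for a point mass and $\frac12$ for a ring. For some tables and some $\eta$, every trajectory that misses the corners closes up. No planar specular billiard is known to behave this way.

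We explain this behavior by folding copies of the table into a polyhedral surface, on which trajectories become plane sections. If the surface closes up, so do the trajectories. Most of the paper proves the converse for triangles and regular polygons.

## I. Introduction

Cox and Feres [1] proved that the equilateral triangle is persistently periodic for the uniform disk. Cox, Feres and Zhang [2] remarked that they knew no other table with all orbits periodic.

Ahmed, Cox and Wang [3] then varied the particle. Their main theorem gives persistently periodic infinite strips for a dense set of $\eta$. It also gives wedges of every period $2n\ge4$ when the half-angle is at most $\pi/8$. For bounded tables they found four new candidates numerically: a second equilateral triangle, the square, and two regular pentagons. They left open whether regular polygons with six or more sides can occur. Later work on periodic and bounded orbits [4, 5] concerns external forces. To our knowledge, the triangle of [1] has remained the only bounded table proved to be persistently periodic.

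Section II constructs the polyhedral surface, Section III reads off the examples, and Section IV shows that there are no others. Throughout, $0<\eta<1$ and $\rho=\pi\eta/2$. An angle is *rational* if it lies in $\pi\mathbb Q$. To a triangular table $ABC$ we attach angles $\alpha,\beta,\gamma\in(0,\pi)$ by

$$\cos\tfrac\alpha2=\cos\rho\,\cos\tfrac{\angle A}2,\tag{1}$$

and likewise at $B$ and $C$.

**Theorem 1.** *A triangular no-slip billiard is persistently periodic if and only if one of the following holds.*

1. *For some rational $\alpha\in(0,\pi)$ we have $\tan\rho=\sin(\alpha/2)$, and the table is isosceles with base angles $\arccos(\tan^2\rho)$.*
2. *Up to order, $(\alpha,\beta,\gamma)$ is one of the 26 triples in Table I.*

*In these cases every orbit that misses the corners is periodic, and the periods are bounded.*

Thus the values of $\eta$ admitting a persistently periodic triangle are dense in $(0,\frac12)$, and exactly five lie in $[\frac12,1)$. The uniform disk has exactly two such triangles up to similarity. One is equilateral, and the other is scalene, with two angles equal to $\pi/3$ and $\arccos(-\frac14)$.

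**Theorem 2.** *The regular $n$-gon is persistently periodic if and only if*

- *$n=3$ and $\cos\pi\eta\in\{\pm1/3,\ \pm\sqrt5/3\}$, or*
- *$n=4$ and $\eta=1/2$, or*
- *$n=5$ and $\cos\pi\eta=\pm1/\sqrt5$.*

This confirms the four candidates of [3], adds two more, and settles the case $n\geq6$. It also establishes, for regular polygons, the duality $\eta\leftrightarrow1-\eta$ suggested there.

## II. The no-slip model and its unfolding

The planar model goes back to Broomhead and Gutkin [6], and we follow the conventions of [2, 3]. A disk of mass $m$, radius $R$ and moment of inertia $I$ has $\tan^2\rho=I/(mR^2)$. Its linear velocity $u$ and scaled spin $\omega$ form a unit vector in $\mathbb R^3$. Let $e=(0,0,1)$ be the spin direction. With a suitable sign for $\omega$, the collision matrix at side $i$ is the half-turn about $\cos\rho\,\tau_i+\sin\rho\,e$, where $\tau_i$ is the counterclockwise unit tangent.

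Put $v=(Ju,\omega)$, where $J$ is rotation by $\pi/2$, and let $\nu_i=J\tau_i$ be the inward normal. The collision becomes $v\mapsto-\sigma_iv$, where $\sigma_i$ is reflection in the plane orthogonal to

$$r_i=\cos\rho\,\nu_i+\sin\rho\,e.$$

Let $G\subset O(3)$ be the group generated by the $\sigma_i$.

Assume that the table $P$ is a convex polygon with an inscribed circle. Scale this circle to radius $\tan\rho$ and center it at $e$ in the plane $x\cdot e=1$. Then

$$P=\{x:\ x\cdot e=1,\ x\cdot r_i\ge0\text{ for all }i\},$$

so $\sigma_i$ fixes side $i$ pointwise. The radial projection of $P$ is a spherical polygon $\Delta$. Its angle between sides $i$ and $j$ has cosine $-r_i\cdot r_j$, which gives (1).

The *height* $t=v\cdot x$ of the particle's position $x$ is constant in free flight, because $Ju\perp u$. It changes sign at collisions, so $|t|$ is a first integral. We therefore describe a chord of a trajectory by $(v,t)\in S^2\times\mathbb R$. The billiard measure $|u\cdot\nu|\,ds\,dv$ becomes $dt\,dv$, and the billiard map is

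$$F(v,t)=(-\sigma_iv,-t),$$

where $i$ is the side hit. If successive collisions occur at sides $i_1,i_2,\dots$ and $g_k=\sigma_{i_1}\cdots\sigma_{i_k}$, then

$$F^k(v,t)=(-1)^k(g_k^{-1}v,\,t).\tag{2}$$

Take one tile $gP$ for each $g\in G$, and glue $gP$ to $g\sigma_iP$ along side $i$. This gives a surface $S$ mapped to $\mathbb R^3$, possibly with self-intersections. By (2), **trajectories unfold to the level curves $v\cdot x=t$ on $S$**. At $t=0$ they project radially to specular billiard trajectories in $\Delta$. Tiling billiards have an analogous invariant and an analogous description by plane sections [7, 8].

**Lemma 3.** *If $G$ is finite, every orbit that misses the corners is periodic, with period at most $|G|$.*

*Proof.* By (2), an orbit of the injective map $F^2$ has at most $|G|/2$ points. ∎

The *holonomy* of an orbit of period $k$ is $g_k$. The next lemma rests on the local stability of periodic orbits observed in [2].

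**Lemma 4.** *If $P$ is persistently periodic, every periodic orbit has holonomy of finite order. This includes orbits at height $0$ that pass through right-angled vertices of $\Delta$, continued into the opposite tile. In particular, all angles of $\Delta$ are rational.*

*Proof.* After doubling the period $k$, the holonomy $g$ is a rotation fixing $v$. Nearby level curves cross the same tiles, except that they may pass a right-angled vertex on either side. That choice does not affect $g$, since the two reflections there commute.

Hence $F^k(v',t')=(g^{-1}v',t')$ almost everywhere on a small invariant neighborhood of $(v,t)$. If $g$ has infinite order, almost no point of this neighborhood is periodic.

For the last statement, let $X$ be the vertex between sides $i$ and $j$, and take $v=X/|X|$. The height on $P$ is maximal only at $X$. A slightly lower level is a $2$-periodic chord, and its holonomy $\sigma_i\sigma_j$ rotates by twice the angle of $\Delta$. ∎

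For a triangle, let $a,b,c$ be the sides opposite $A,B,C$. Put $w_A=1+\cos\alpha$, and similarly define $w_B$ and $w_C$.

Given any spherical triangle with inward unit normals $r_a,r_b,r_c$, the equations $r_i\cdot e=\sin\rho>0$ determine the unit vector $e$ and the angle $\rho$. The resulting table is bounded exactly when the Euclidean triangle $r_ar_br_c$ contains its circumcenter in its interior, that is, when it is acute. Its squared sides are $2w_A,2w_B,2w_C$, and its circumradius is $\cos\rho$. So triangular billiards, up to similarity, correspond bijectively to spherical triangles such that

$$w_A,\ w_B,\ w_C\ \text{ satisfy the strict triangle inequalities},\tag{3}$$

and the mass distribution is recovered from

$$\cos^2\rho=\frac{2w_Aw_Bw_C}{2(w_Aw_B+w_Bw_C+w_Cw_A)-w_A^2-w_B^2-w_C^2}.\tag{4}$$

## III. Examples

Schwarz [9] determined the spherical triangles whose side reflections generate a finite group; see also [10]. Up to order, and up to replacing two angles by their supplements, they are $(\alpha,90^\circ,90^\circ)$ with $\alpha$ rational and the 14 starred triples of Table I. We call all of these *Schwarz triangles*.

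The triples $(\alpha,90^\circ,90^\circ)$ always satisfy (3). For them, (1) gives $\cos\angle B=\cos\angle C=\tan^2\rho$ and $\tan\rho=\sin(\alpha/2)$. This is the family in Theorem 1.

The starred triples produce 44 triangles, of which the following 26 satisfy (3).

**Table I.** Sporadic triples in degrees, each followed by $\cos^2\rho$ rounded from (4).

| Group | $(\alpha,\beta,\gamma)$ and $\cos^2\rho$ |
|---|---|
| Tetrahedral | (60,60,90)\* .900; (60,60,120)\* .818; (120,120,120) .333 |
| Octahedral | (45,60,90)\* .953; (45,45,120)\* .921; (45,60,135) .857; (120,135,135) .255 |
| Icosahedral | (36,60,90)\* .983; (60,60,72)\* .959; (36,36,120)\* .972; (36,72,90)\* .950; (36,60,108)\* .938 |
| | (72,72,72)\* .873; (72,108,108) .656; (36,60,120)\* .916; (60,60,144) .775; (120,120,144) .276 |
| | (36,36,144)\* .929; (144,144,144) .127; (60,72,108)\* .806; (72,72,120) .724; (108,108,120) .422 |
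| | (60,72,90)\* .857; (60,90,108) .760; (72,90,120) .667; (90,108,120) .514 |

Lemma 3 now proves sufficiency in Theorem 1. The entry $(72,90,120)$ has $\cos^2\rho=2/3$ exactly, and is the scalene table for the uniform disk.

Section II also applies to the non-escaping orbits of a wedge of angle $2\phi$, with $\cos(\alpha/2)=\cos\rho\cos\phi$. It recovers the criterion of [1, 2]: the wedge is persistently $2n$-periodic exactly when $\alpha/\pi$ is a reduced fraction with denominator $n$. As $\eta$ varies, $\alpha$ covers $(2\phi,\pi)$. So period $2n$ is attainable exactly when $\phi<\pi(n-1)/(2n)$. The sharp form of the condition $\phi\le\pi/8$ in [3] is therefore $\phi<\pi/4$.

## IV. Persistent periodicity

### A. Two obstructions

Let $G$ be generated by the reflections in a spherical triangle with rational angles. In the basis $r_a,r_b,r_c$, its matrices have algebraic integer entries in the totally real field $K=\mathbb Q(\cos\alpha,\cos\beta,\cos\gamma)$.

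Under any embedding of $K$, the Gram matrix $(r_i\cdot r_j)$ stays nonsingular, with unit diagonal and positive principal $2\times2$ minors. It is therefore positive definite or of signature $(2,1)$. In the second case $G$ acts faithfully on the hyperbolic plane $\mathbb H^2$. The three mirrors meet pairwise and have no common point, so they bound a compact triangle. We call this action a *hyperbolic conjugate* of $G$.

A lattice has finitely many points in a bounded set. Applied to the ring of integers of $K$, this gives two classical facts (compare [11]):

- If $G$ has no hyperbolic conjugate, it is finite.
- If exactly one embedding of $K$ is hyperbolic, that action is discrete.

**Lemma 5.** *Let $Q\in G$ be a nontrivial rotation about the vertex $A$. If $Q\sigma_a$ has finite order, then $G$ is finite.*

*Proof.* Let $\psi$ be the angle of $Q$. Then

$$\operatorname{tr}(Q\sigma_a)=1-2(1-\cos\psi)\,(r_a\cdot A/|A|)^2\ne1.$$

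In a hyperbolic conjugate, an orientation-reversing element of finite order is a reflection and has trace $1$. Hence no hyperbolic conjugate exists. ∎

The second obstruction needs no periodic orbit. Its proof is modeled on the quantization of Hall conductance under localization [12], and it uses mass transport as in [13].

**Proposition 6.** *Let $P$ be a triangular table with $\alpha,\beta,\gamma$ rational. If $G$ has a discrete hyperbolic conjugate, then $P$ is not persistently periodic.*

*Proof.* Let $P'\subset\mathbb H^2$ be the triangle bounded by the mirrors, and let $o$ be its incenter. The translates of $P'$ are locally finite, and their union is open and closed. So they cover $\mathbb H^2$, and $G$ has a fundamental domain $\Omega$ of finite positive area.

The group $G$ is infinite. If it preserved a line in $\mathbb R^3$, each $r_i$ would be parallel or perpendicular to that line. This would force two right angles and make $G$ finite. Hence $G$ is dense in $O(3)$ and acts ergodically on $S^2$. Normalize $dv$ to have mass one.

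*Areas of loops.* Orient $S$ using $\det g$ on the tile $gP$, and orient $\mathbb H^2$ so that $P'$ matches $P$. A closed chain $\Gamma$ of $|\Gamma|$ adjacent tiles determines a closed geodesic polygon through the corresponding points $go$. Let $W_\Gamma$ be its winding number function, and put $\operatorname{Area}\Gamma=\int W_\Gamma$. Hyperbolic triangles have area less than $\pi$, so

$$\int|W_\Gamma|\le\pi|\Gamma|.\tag{5}$$

Let $\Gamma_y$ be the positively oriented chain around a vertex $y$ of $S$. Its polygon turns about a point in positive steps smaller than $\pi$. Hence $\kappa_y=\operatorname{Area}\Gamma_y/|\Gamma_y|$ is positive.

*A continuous function.* Let $V_t$ be the set of $v$ for which the plane $v\cdot x=t$ cuts $P$ and misses all vertices of $S$. The map $F^2$ acts on $V_t$ as an invertible piecewise rotation, so it preserves $dv$.

Let $L_m(t)$ be the integral over $V_t$ of the signed area of the closed polygon $o,g_1o,\dots,g_{2m}o$. This area is bounded for fixed $m$. It depends only on which of finitely many vertices lie above height $t$. So $L_m$ is continuous, by dominated convergence.

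Splitting a polygon at $g_{2m}o$ changes its area by that of one triangle. Therefore $|L_{m+l}-L_m-L_l|\le\pi$, and $L_m/(2m)$ converges uniformly to a continuous function $L$. Define

$$\Phi(t)=\sum_{X\in\{A,B,C\}}\kappa_X\int_{v\cdot X>t}dv\;-\;L(t).$$

This function is continuous. It vanishes for large $t$ and is positive for large negative $t$.

*Quantization.* Suppose $P$ is persistently periodic. Almost every $v$ has trivial stabilizer in $G$, and for such $v$ a periodic orbit unfolds to a closed curve. By Fubini's theorem, for almost every $t$, all level curves at height $t$ are closed for almost every $v$. Fix such a $t$. Writing $\Gamma(v)$ for the curve through $P$, we have

$$L(t)=\int_{V_t}\frac{\operatorname{Area}\Gamma(v)}{|\Gamma(v)|}\,dv.$$

Orient all level curves $\Gamma$ with the higher side on the left, which in $P$ is the direction of motion. For $p\in\mathbb H^2$, consider

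$$N(v,p)=\sum_{v\cdot y>t}W_{\Gamma_y}(p)-\sum_\Gamma W_\Gamma(p).$$

Share each term equally among the tiles of its chain. The share $f(g,p,v)$ of the tile $gP$ is invariant under the diagonal action of $G$, so

$$\int_{S^2}\int_\Omega\sum_g f(g,p,v)\,dp\,dv=\int_{S^2}\int_{\mathbb H^2}f(1,p,v)\,dp\,dv.$$

Applied with $|W|$ in place of $W$, this identity and (5) show that the sums defining $N$ have finitely many nonzero terms almost everywhere. Applied with signs, it gives $\int_{S^2}\int_\Omega N=\Phi(t)$.

Now $\sum_{v\cdot y>t}\Gamma_y$ and $\sum_\Gamma\Gamma$ are the same $1$-chain in the dual graph of $S$. Each consists of the edges separating a high vertex from a low one. Its image in $\mathbb H^2$ is locally finite, by discreteness. So the jumps of $N(v,\cdot)$ cancel, and $N$ is an integer independent of $p$.

This integer is $G$-invariant in $v$, hence almost everywhere constant. Thus $\Phi(t)\in\operatorname{area}(\Omega)\,\mathbb Z$ for almost every $t$. That is impossible for a nonconstant continuous function. ∎

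### B. Proof of Theorem 1

Let $P$ be a persistently periodic triangle. By Lemma 4, $\alpha,\beta,\gamma$ are rational. By Section III, it remains to show that $G$ is finite.

**Lemma 7.** *The group $G$ is finite, unless possibly $\Delta$ has one obtuse angle and two acute angles.*

*Proof.* Two right angles give a Schwarz triangle. In the other cases we can label the vertices so that one of the following holds.

- The angles $\beta,\gamma$ are acute and $\alpha\le\pi/2$. Take $k=1$.
- We have $\beta,\gamma\ge\pi/2$, not both right. Take $k=1$ if $\alpha\ge\pi/2$. Otherwise choose $k$ with $\pi/2<k\alpha<\pi$.

Choose coordinates with $A$ on the positive third axis and $r_a$ a positive multiple of $(-\lambda,0,1)$. We may give $\lambda\ne0$ the sign of $\cos\beta+\cos\gamma$, so that $\lambda\cos k\alpha\ge0$.

Let $B$ and $C$ have longitudes $-\alpha_1$ and $\alpha_2$, with $\alpha_1+\alpha_2=\alpha$. Then

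$$\cos\beta=\frac{\lambda\sin\alpha_1}{\sqrt{1+\lambda^2}},\qquad\cos\gamma=\frac{\lambda\sin\alpha_2}{\sqrt{1+\lambda^2}},$$

so we may take $\alpha_1,\alpha_2\ge0$.

Unfold around $A$ to obtain vertices $x_0=B,\ x_1=C,\ \dots,\ x_{2k+1}$ at longitudes $\theta_j=j\alpha-\alpha_1$. The vertex $x_j$ is a positive multiple of $(\cos\theta_j,\sin\theta_j,\lambda\cos\alpha_i)$, where $i=1$ for even $j$ and $i=2$ for odd $j$. Up to normalization, take

$$v=(-|\lambda|\cos k\alpha,\ -|\lambda|\sin k\alpha,\ |\cos k\alpha|).$$

The height of $x_j$ has the sign of $\cos k\alpha\cos\alpha_i-\cos(\theta_j-k\alpha)$. For $1\le j\le2k$ we have $|\theta_j-k\alpha|\le k\alpha-\alpha_i$. For $j=0$ and $j=2k+1$ we have $|\theta_j-k\alpha|=k\alpha+\alpha_i$.

Hence $x_1,\dots,x_{2k}$ have negative height, while $A,x_0,x_{2k+1}$ have positive height. The only exceptions are right-angled vertices of height zero. These are $A$ if $\alpha=\pi/2$, or $x_0,x_{2k}$ if $\beta=\pi/2$, or $x_1,x_{2k+1}$ if $\gamma=\pi/2$.

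The zero level therefore runs from side $a$ of $P$ to side $a$ of $QP$, where $Q=(\sigma_b\sigma_c)^k$ is the rotation by $2k\alpha$. The vector $v+Q^{-1}v$ is parallel to $r_a$, and $v-Q^{-1}v$ is orthogonal to $r_a$. So $\sigma_aQ^{-1}v=-v$, and by (2) the orbit is periodic with holonomy $Q\sigma_a$. Lemmas 4 and 5 finish the proof. ∎

From now on, $\gamma\le\beta<\pi/2<\alpha$. We use orbits that retrace their path.

Suppose a level curve runs from side $i$ of $P$ to side $j$ of $gP$, misses the vertices, and has $v\perp r_i$ and $v\perp gr_j$. The velocity is reversed at both ends, so the orbit is periodic with holonomy $g\sigma_jg^{-1}\sigma_i$. By Lemma 4,

$$r_i\cdot gr_j\ \text{ is the cosine of a rational angle.}\tag{6}$$

Unfold around $C$ to obtain vertices $x_0=A,\ x_1=B,\ x_2,\dots$ at longitudes $j\gamma$ about the axis $\mathbb RC$. Let $n_j$ be the unit normal to the mirror through $C$ and $x_j$, pointing toward increasing longitude. Thus $n_0=r_b$ and $n_1=-r_a$.

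Let $\delta_j$ be the angle between $r_c$ and $n_j$. Then $\delta_0=\pi-\alpha$, $\delta_1=\beta$, and

$$2\cos\gamma\cos\delta_j=\cos\delta_{j-1}+\cos\delta_{j+1}.\tag{7}$$

**Lemma 8.** *Let $k\ge2$ and $k\gamma\le\pi$. Then $\delta_k$ is rational provided that*

$$\sin\gamma\cos(k-1)\gamma+\cos\beta\,\big(\sin k\gamma+\sin(k-1)\gamma\big)>0.\tag{8}$$

*Proof.* The vector $w_B(r_b-r_c)-w_A(r_a-r_c)$ is orthogonal to $e$ and $r_c$. Its product with $r_b$ is $w_A(w_B+w_C-w_A)$, which is positive by (3). So it is a positive multiple of $B-A$. Likewise, $w_B(r_b-r_a)-w_C(r_c-r_a)$ is a positive multiple of $B-C$.

Up to normalization, define $v$ by

$$v\cdot r_a=-\sin(k-1)\gamma,\qquad v\cdot r_b=\sin k\gamma,\qquad v\cdot r_c=0.$$

Then $v$ has longitude $k\gamma$, so $v\perp n_k$. The first vector above shows that $B$ is higher than $A$. The product of $v$ with the second is the left side of (8), so $B$ is also higher than $C$.

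All edges $Cx_j$ make the same angle with the axis $\mathbb RC$, because the plane spanned by $C$ and $e$ bisects $\angle C$. The slope of the height along $Cx_j$ is therefore $c_0+c_1\cos(k-j)\gamma$, with $c_1>0$. It increases for $0\le j\le k$ and is positive at $j=1$. Edges whose indices have the same parity have equal length.

It follows that $x_1,\dots,x_k$ are all higher than both $A$ and $C$. An intermediate level runs from side $c$ to the edge $Cx_k$, and (6) applies. ∎

Condition (8) holds whenever $(k-1)\gamma\le\pi/2$. In particular, $\delta_2$ is always rational. It also holds for $k=3$ when $\gamma\le48^\circ$ and $\beta\le73^\circ$, and for $k=4$ when $(\beta,\gamma)=(50^\circ,40^\circ)$.

For the rest of this subsection, angles are in degrees and $s=180/7$. We use Włodarski's theorem [14]; see also [15]. Suppose four rational angles in $[0,180]$ have cosines summing to zero. Then they form two supplementary pairs, or, up to order and taking all supplements, they are one of

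$$(\varphi,\,90,\,120-\varphi,\,120+\varphi)\quad(0\le\varphi<30),$$

$$(36,90,108,120),\quad(0,72,120,144),\quad(24,96,108,120),$$

$$(12,60,132,144),\quad(s,3s,120,5s).$$

Dubrovin and Mazzocco [16] used the same equation to study triples of reflections.

**Lemma 9.** *Let $x,y,z,z'$ be rational angles with $0<y\le x<90$ and $x-y<z,z'<x+y$. If $2\cos x\cos y=\cos z+\cos z'$, then up to order within each pair, $(x,y;z,z')$ is one of the following:*

- (I) $(45+\varphi/2,\ 45-\varphi/2;\ 60-\varphi,\ 60+\varphi)$, with $0\le\varphi<30$;
- (II) $(60,\theta;\ \theta,90)$, with $30<\theta<90$;
- (III) $(72,36;60,90)$, $(36,36;36,60)$, $(60,60;36,108)$, $(72,72;60,108)$, $(60,36;60,72)$, $(72,60;36,120)$;
- (IV) $(63,27;60,72)$, $(66,42;60,84)$, $(60+\frac s2,60-\frac s2;2s,4s)$, $(36,24;36,48)$, $(2s,s;2s,60)$;
- (V) $(3s,2s;60,4s)$;
- (VI) $(72,48;72,84)$, $(78,42;72,90)$, $(78,66;48,120)$.

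*Proof.* The cosines of $x-y$, $x+y$, $180-z$ and $180-z'$ sum to zero. The first is positive and strictly largest in absolute value. So $x-y$ is the first entry of one of the displayed quadruples, and $x+y$ is one of its other three entries. The one-parameter quadruple gives (I) and (II). The other five give the fifteen remaining solutions. ∎

The vectors $r_c,n_j,n_{j\pm1}$ are independent, so $|\delta_j-\gamma|<\delta_{j\pm1}<\delta_j+\gamma$. Thus, whenever the angles in (7) are rational and $\delta_j\ne90$, the quadruple $(\delta_j,\gamma;\delta_{j-1},\delta_{j+1})$ appears in Lemma 9. If $\delta_j$ is obtuse, we first replace the three $\delta$'s by their supplements.

Taking $j=1$ shows that $(\beta,\gamma;180-\alpha,\delta_2)$ is on the list. We go through the cases.

**Case I.** For $\varphi=0$ we get the Schwarz triangle $(120,45,45)$. Otherwise $30<\gamma<45$, $\beta=90-\gamma$, and $\delta_2\ne60$ is acute. By Lemma 8, $(\delta_2,\gamma;\beta,\delta_3)$ is on the list, and inspection shows that it must again be of type (I). This forces $\delta_2=\beta$, so $\gamma=40$ and $(\delta_0,\dots,\delta_3)=(70,50,50,70)$. Now $\delta_4$ is also rational, but $\{70,40\}$ is not a first pair on the list. This is a contradiction.

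**Case II.** The angles are $180-\theta,\theta,60$. Write $\theta=180p/q$ in lowest terms. If $q\le6$, then $\theta\in\{36,45,60,72\}$ and $\Delta$ is a Schwarz triangle.

If $q\ge7$, choose an embedding sending $\cos\theta$ to $\pm\cos(180/q)$. After sign changes of the basis, the Gram matrix is that of the hyperbolic triangle with angles $180/q,\,180/q,\,120$. This triangle is the union of two chambers of the $(2,3,q)$ reflection group. The conjugate is therefore discrete, contradicting Proposition 6.

**Case III.** Every choice of an acute $\delta_0$ gives a Schwarz triangle.

**Case IV.** Here $\delta_3$ is rational. For the first three entries, (7) at $j=2$ requires one of the first pairs

$$\{60,27\},\quad\{72,27\},\quad\{84,42\},\quad\{60,42\},\quad\{3s,\,60-\tfrac s2\}.$$

Only $\{60,42\}$ is listed, and its second pair does not contain $\delta_1=66$.

For the last two entries, $\delta_4$ is rational too. In the first of them, $\delta_2$ or $\delta_3$ equals $48$. In the second, $\delta_2$ or $\delta_3$ equals $60$. Neither $\{48,24\}$ nor $\{60,s\}$ is listed. So Case IV cannot occur.

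**Case V.** The triangle is $(120,3s,2s)$, and $K$ is cubic. Up to sign changes of the basis, its conjugate angle triples are $(120,3s,2s)$, $(120,2s,s)$ and $(60,s,3s)$. The first two are spherical and the third is hyperbolic. The hyperbolic conjugate is therefore discrete, contradicting Proposition 6.

**Case VI.** The triangle $(108,72,48)$ is excluded as in Case IV, since $\delta_3$ is rational and $\{84,48\}$ is not listed. Three triangles remain, and for each we give an orbit violating (6).

Put $\mu_A=w_A(w_B+w_C-w_A)$, and similarly define $\mu_B$ and $\mu_C$. These are the row sums of the adjugate Gram matrix. Hence $\mu_AA,\mu_BB,\mu_CC$ is a common multiple of the basis dual to $r_a,r_b,r_c$. It follows that

$$\mu_A(A+\sigma_aA)=2\mu_B\cos\gamma\;B+2\mu_C\cos\beta\;C,\tag{9}$$

and symmetrically for the other sides.

In Table II, the itinerary $i\,|\,i_1\cdots i_m\,|\,j$ specifies $g=\sigma_{i_1}\cdots\sigma_{i_m}$. The vector $v$ is defined by $v\perp r_i$, $v\perp gr_j$ and $v\cdot B=1$. Equation (9) gives the height of each new vertex in turn. Comparing these heights with $t$ shows that the level curve follows the stated itinerary.

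**Table II.** Three path-reversing orbits. Decimals are rounded values of the formulas above.

| $(\alpha,\beta,\gamma)$ | Itinerary | Heights of $A,B,C$ | Heights of new vertices | $t$ | $\ell$ | Conjugate of $r_i\cdot gr_j$ |
|---|---|---|---|---|---|---|
| (96,72,48) | $a\mid b\mid c$ | 0.65, 1, 0.43 | −0.06 | 0.5 | 11 | 1.48 |
| (108,78,42) | $a\mid cba\mid b$ | −0.92, 1, −45.0 | 39.4, −6.91, −5.97 | 0 | 7 | −1.20 |
| (132,78,66) | $a\mid cabcab\mid a$ | 0.18, 1, −3.12 | −1.18, 0.38, −0.17, 2.63, −0.235, −1.07 | 0.3 | 7 | 5.85 |

The number $r_i\cdot gr_j$ is a polynomial in $\cos\alpha,\cos\beta,\cos\gamma$ with integer coefficients. The last column evaluates it at $\ell\alpha,\ell\beta,\ell\gamma$. This is a Galois conjugate, because the angles are multiples of $6$ and $\gcd(\ell,60)=1$. Each value lies outside $[-1,1]$, contradicting (6).

In every case that can occur, $\Delta$ is a Schwarz triangle. This completes the proof of Theorem 1. ∎

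### C. Proof of Theorem 2

Let $P$ be a regular $n$-gon, and let $\alpha$ be the angle of $\Delta$. By (1),

$$\cos\rho=\frac{\cos(\alpha/2)}{\sin(\pi/n)}.$$

The group $\widehat G$ generated by $G$ and the symmetries of $P$ is the reflection group of a spherical triangle with angles $\pi/n,\pi/2,\alpha/2$. If $\widehat G$ is finite, Lemma 3 gives persistent periodicity.

Conversely, suppose $P$ is persistently periodic, so that $\alpha$ is rational. The path joining consecutive midpoints of the sides of $\Delta$ is a spherical billiard orbit. Its holonomy is

$$\sigma_1\cdots\sigma_n=(\sigma_1Q)^n,$$

where $Q$ is the rotation by $2\pi/n$ about $e$. By Lemma 4, $Q\sigma_1$ has finite order. Lemma 5 then shows that $\widehat G$ is finite. This is a dynamical form of Coxeter's use of Petrie polygons to enumerate the regular star polyhedra [10].

Both $\pi/n$ and $\alpha/2$ are acute, so Schwarz's list leaves the seven cases of Table III. ∎

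**Table III.** The persistently periodic regular polygons.

| $n$ | $\alpha$ | $\cos\pi\eta$ | Image of $S$ in $\mathbb R^3$ |
|---|---|---|---|
| 3 | 72° | $\sqrt5/3$ | icosahedron |
| 3 | 90° | $1/3$ | octahedron |
| 3 | 120° | $-1/3$ | tetrahedron |
| 3 | 144° | $-\sqrt5/3$ | great icosahedron |
| 4 | 120° | $0$ | cube |
| 5 | 120° | $1/\sqrt5$ | dodecahedron |
| 5 | 144° | $-1/\sqrt5$ | great dodecahedron |

## V. Concluding remarks

Triangles and regular polygons obey a dichotomy. Either all orbits missing the corners are periodic with bounded period, or the aperiodic orbits have positive measure.

For other polygons with an inscribed circle, we have proved only that finiteness of $G$ is sufficient. Polygons without an inscribed circle are not treated here. Their mirrors have no common point, so the reflections generate a group of affine isometries, and their classification remains open.

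## References

1. C. Cox and R. Feres, No-slip billiards in dimension two, *Contemp. Math.* **698** (2017), 91–110.
2. C. Cox, R. Feres and H.-K. Zhang, Stability of periodic orbits in no-slip billiards, *Nonlinearity* **31** (2018), 4443–4471.
3. J. Ahmed, C. Cox and B. Wang, No-slip billiards with particles of variable mass distribution, arXiv:2111.07397.
4. J. Ahmed et al., Dynamics of the no-slip Galton board, arXiv:2208.07790.
5. C. Cox, R. Feres and Z. Hu, Nonholonomic billiards and bounded motion in cylinders, arXiv:2602.12570.
6. D. S. Broomhead and E. Gutkin, The dynamics of billiards with no-slip collisions, *Physica D* **67** (1993), 188–197.
7. P. Baird-Smith, D. Davis, E. Fromm and S. Iyer, Tiling billiards on triangle tilings, and interval exchange transformations, arXiv:1809.07876.
8. O. Paris-Romaskevich, Tiling billiards and Dynnikov's helicoid, arXiv:2102.10201.
9. H. A. Schwarz, Ueber diejenigen Fälle, in welchen die Gaussische hypergeometrische Reihe eine algebraische Function ihres vierten Elementes darstellt, *J. Reine Angew. Math.* **75** (1873), 292–335.
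10. H. S. M. Coxeter, *Regular Polytopes*, 3rd ed., Dover, 1973, Chapter VI.
11. F. Beukers and G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, *Invent. Math.* **95** (1989), 325–354.
12. J. Bellissard, A. van Elst and H. Schulz-Baldes, The noncommutative geometry of the quantum Hall effect, *J. Math. Phys.* **35** (1994), 5373–5451.
13. I. Benjamini and O. Schramm, Percolation in the hyperbolic plane, *J. Amer. Math. Soc.* **14** (2001), 487–507.
14. L. Włodarski, On the equation $\cos\alpha_1+\cos\alpha_2+\cos\alpha_3+\cos\alpha_4=0$, *Ann. Univ. Sci. Budapest. Eötvös Sect. Math.* **12** (1969), 147–155.
15. J. H. Conway and A. J. Jones, Trigonometric diophantine equations, *Acta Arith.* **30** (1976), 229–240.
16. B. Dubrovin and M. Mazzocco, Monodromy of certain Painlevé-VI transcendents and reflection groups, *Invent. Math.* **141** (2000), 55–147.
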